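\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,xspace,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newcommand{\mysubpara}[1]{\par\vspace{0.3\baselineskip}\noindent\textsf{\textbf{#1}}\hspace{0.5em}}
\newcommand{\artGall}{\textsc{Art Gallery}\xspace}
\newcommand{\starPart}{\textsc{Star Partition}\xspace}

\title{The Minimum Star Partition Problem is in $O(n^8\log n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \starPart problem is the \artGall problem for guards whose regions may not overlap: cut a simple polygon with $n$ corners into as few star-shaped pieces as possible. Avis and Toussaint posed it in 1981. It was shown to be polynomial only in 2024, when Abrahamsen, Blikstad, Nusser, and Zhang solved it with $O(n^{105})$ arithmetic operations.

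We solve it in $O(k^2n^6\log n)\subseteq O(n^8\log n)$ time in the \texttt{realRAM}-model, where $k$ is the optimal number of pieces. This is within a factor $n$ of Keil's 1985 bound for the restricted problem that forbids Steiner points. The algorithm rests on a structure theorem that leaves only $O(n^4)$ candidate centres to search through. We do not assume general position.
\end{abstract}

\section{Introduction}

In the \artGall problem we are given a simple polygon $P$ with $n$ corners, and we look for the fewest guards that together see all of $P$. Equivalently, we want to cover $P$ with the fewest star-shaped polygons. The problem is NP-hard~\cite{LL} and in fact $\exists\mathbb R$-complete~\cite{AAM}, even if only the boundary has to be seen~\cite{Stade}.

\mysubpara{Low-polynomial variants.}
One can regain tractability without restricting the polygon, the guard positions, or the notion of visibility, by restricting how the guards share their work. In the \textsc{Contiguous Art Gallery} problem, each guard is responsible for one interval of $\partial P$. The first algorithms took $O(kn^5\log n)$ time~\cite{Contig}. De Berg, Conradi, van der Hoog, and Rotenberg~\cite{BCHR} reduced this to an optimal $O(n\log n)$, and pointed out how rare low-polynomial \artGall variants are. Their speed-up comes from finding a small candidate set and from no longer treating the candidates by brute force. We pursue these two aims for a much older variant, in which the interior must be guarded too.

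\mysubpara{\starPart.}
Here the regions of the guards must have disjoint interiors. That is, we partition $P$ into the fewest star-shaped simple polygons. The pieces may have \emph{Steiner points}: vertices that are not corners of $P$. Avis and Toussaint~\cite{AT} asked for an algorithm in 1981, and O'Rourke repeated the question in his book~\cite{OR}. Three results are closest to ours.
\begin{itemize}[noitemsep]
\item Keil~\cite{Keil} gave an $O(n^7\log n)$-time algorithm for partitions without Steiner points. This restriction can raise the optimum from $2$ to $\Theta(n)$~\cite{ABNZ}.
\item Chazelle and Dobkin~\cite{CD} allow Steiner points but require convex pieces, and use $O(n^3)$ time.
\item Abrahamsen, Blikstad, Nusser, and Zhang~\cite{ABNZ} solved the unrestricted problem with $O(n^{105})$ arithmetic operations. They construct $O(n^6)$ candidate centres and $O(n^{32})$ candidate Steiner points, and run a dynamic program over $O(n^{70})$ separators. They did not optimise the exponent. They believe that it can be lowered significantly, but that their approach will remain impractical.
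\end{itemize}
We know of no later improvement.

\mysubpara{Contribution.}
We show that the unrestricted problem can be solved almost within Keil's bound.

\begin{theorem}\label{thm:main}
A simple polygon with $n$ corners can be partitioned into the minimum number $k$ of star-shaped simple polygons in $O(k^2n^6\log n)$ time in the \texttt{realRAM}-model.
\end{theorem}

Like the bound of~\cite{ABNZ}, ours counts arithmetic operations. We do not claim that it is tight.

\mysubpara{Technical contribution.}
We replace star partitions by partitions into convex cells that each contain a guard. We prove that such a partition can be rearranged in one of two ways. Either it becomes a triangulation whose vertices are corners and guards, or it is cut by a tree with at most four leaves that has no guard near it. Such a tree passes only one angle to the rest of the polygon, and only the best angle matters. This leaves $O(n^2)$ lines on which guards need to lie. We then optimise over triangulations without ever enumerating pairs of guards.

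Several ideas come from earlier work. Our three-leaf trees correspond to the \emph{tripods} of~\cite{ABNZ}. From that paper we also take the choice of extremal centres and the greedy choice of the least restrictive angle. They make the greedy choice once per triple of corners, whereas we make it once per endpoint of a diagonal. Trees with convex angles, and their simplification by moving nodes, are the $X$-patterns of~\cite{CD}. Our proofs use no result of either paper.

\section{Preliminaries}

The corners of $P$ are numbered $1,\dots,n$ counter-clockwise, and we identify a corner with its number. Corners may be collinear. Angles are stored as directions, so we need only arithmetic and comparisons.

\mysubpara{Doors.}
A \emph{diagonal} is a segment between two corners whose relative interior lies in the interior of $P$. A \emph{door} is an edge or diagonal $uv$ with $u<v$. Its \emph{span} is $v-u$. Its \emph{pocket} $P_{uv}$ is the polygon with corners $u,\dots,v$. The pocket is empty for span $1$, and it is $P$ for the edge between $1$ and $n$. The side of a door on which its pocket lies is its \emph{back}, and the other side is its \emph{front}.

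A \emph{subpolygon} $R$ is a polygon whose edges are doors. Its edge of largest span is its \emph{base}. Thus $R$ lies at the back of its base and in front of its other edges. Shortest paths in $P$ between points of $R$ stay in $R$.

\mysubpara{Tilings.}
A \emph{tiling} of $R$ consists of a finite set $S\subset R$ of \emph{guards} and finitely many convex polygons, the \emph{cells}, with disjoint non-empty interiors and union $R$. Each cell has an \emph{owner}, which is a guard in the closed cell. A segment is \emph{uncrossed} if it avoids the interiors of all cells. We may always \emph{split} a cell along a line through its owner. So any segment from the owner to a point of the cell can be made uncrossed.

\begin{lemma}\label{lem:equiv}
$P$ has a partition into at most $k$ star-shaped simple polygons if and only if it has a tiling with at most $k$ guards.
\end{lemma}
\begin{proof}
Given a partition, triangulate each piece from its centre. Given a tiling, subdivide every cell by the Voronoi diagram of the guards that it contains. Every cell now contains exactly one guard, which becomes its owner. The cells of a guard $A$ form a polygonal set that is star-shaped from $A$ and contains a neighbourhood of $A$ in $P$. Such a set is a simple polygon.
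\end{proof}

\begin{observation}\label{obs:sum}
(a) Suppose that the counter-clockwise boundaries of some convex polygons, possibly degenerate, sum to $\partial R$ after opposite segments are cancelled. Then the non-degenerate ones have disjoint interiors and union $R$.

(b) A sequence of tilings of $R$ with boundedly many cells and guards has a convergent subsequence. The non-degenerate limit cells form a tiling, in which limits of uncrossed segments are uncrossed.
\end{observation}
\begin{proof}
For (a), add winding numbers. For (b), take Hausdorff limits. An interior point of a limit cell has a neighbourhood inside almost all of the approximating cells.
\end{proof}

\mysubpara{Marks.}
Let $e$ be an edge of $R$ with an endpoint $u$. The \emph{angle of a tiling at $(e,u)$} is $0$ if a guard lies on $e$. Otherwise, take the cell that contains an initial piece of $e$ at $u$. The angle is then the one at $u$ between $e$ and the segment to the owner of this cell. A small angle means that the owner could see far around $u$ if $e$ were opened.

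A \emph{mark} $(e,u,\alpha)$ on one side of $e$ requires this angle to be at most $\alpha\in[0,\pi]$. It is \emph{void} if $\alpha=\pi$. We use a non-void mark only if, at the other endpoint of $e$, the angle between $e$ and $\partial P$ on the marked side is less than $\pi$. Then angle $0$ occurs only when a guard lies on $e$.

If a non-void mark is satisfied and no guard lies on $e$, the segment from $u$ to the owner is its \emph{witness}. Every tiling with the same guards that leaves the witnesses uncrossed satisfies the same marks.

A point $A$ \emph{meets} $(e,u,\alpha)$ if it lies in the closed half-plane on the marked side and one of the following holds: the mark is void, $A\in e$, or the angle between $e$ and $uA$ lies in $(0,\alpha]$.

For a mark $m$ at the back of a door $e$, let $\kappa(e,m)$ be the fewest guards in a tiling of $P_e$ that satisfies $m$. We write $\kappa(e)$ if $m$ is void. An extra guard on $e$ satisfies every mark, so $\kappa(e,m)\le\kappa(e)+1$. Let $\lambda(e,u)$ be the infimum of the $\alpha$ for which the mark $(e,u,\alpha)$ needs no extra guard. Our algorithm will show that this infimum is attained.

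\mysubpara{Offers.}
A tiling \emph{extends} another if the old cells are only split or enlarged into the added area, and keep their owners. Marks on the remaining edges then stay satisfied. An \emph{offer} for a door $f$ is a pair $(c,m)$, where $m$ is a mark in front of $f$. It is \emph{valid} if every tiling that satisfies $m$, of a subpolygon having $f$ as a non-base edge, extends over $P_f$ with at most $c$ new guards, all in $P_f$. For example, $(\kappa(f),\text{void})$ is valid, where $\kappa(f)=0$ for span $1$.

\begin{lemma}\label{lem:one}
If $(c,m)$ is a valid offer for a diagonal $f$, then $\kappa(f)\le c+1$.
\end{lemma}
\begin{proof}
Take the triangle in front of $f$ in a triangulation of $P$ that uses $f$. Make it a cell owned by an endpoint of $f$, and extend. All guards lie in $P_f$, so cutting the cells along $f$ leaves a tiling of $P_f$.
\end{proof}

\section{Technical Overview}

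\mysubpara{Classifying tilings.}
We would like every cell to be a triangle whose vertices are corners and guards. This is not always possible. Three guards may look into a triangle of corners from three sides, so that they cover it only together. Section~\ref{sec:class} shows that every obstruction yields a \emph{cut}: a small uncrossed tree that is enclosed by a guard-free subpolygon.

\mysubpara{Turning cuts into offers.}
The subpolygon around a cut is covered by cells that enter it through its edges. Section~\ref{sec:offers} shows that any tilings beyond these edges will do, provided that they satisfy a few marks. After moving the nodes of the tree, each edge carries at most one mark. A cut therefore amounts to an offer. By Lemma~\ref{lem:one}, an offer saves at most one guard, so each door needs only three offers.

\mysubpara{Defining the candidates.}
In Section~\ref{sec:cand} we replace cuts by offers until only a triangulation remains. A triangle with two or more guards survives a small motion of its vertices. So a guard is held in place only by the lines of doors and of their offers. This gives $O(n^4)$ candidates.

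\mysubpara{The algorithm.}
A dynamic program over triangles would enumerate triples of candidates. Section~\ref{sec:algo} instead cuts the area between the guards into trapezoids. A guard then interacts with its neighbours only through the slopes of lines through corners. For every corner and every number of guards, it suffices to keep the best slope. Each candidate costs $O(k^2n^2)$ range queries.

\section{A combinatorial classification of tilings}\label{sec:class}

\begin{definition}
A \emph{junction} in a subpolygon $R$ is a plane straight-line tree with three or four leaves. The leaves are corners, and the rest of the tree lies in the interior of $R$. Every inner node has degree three and three angles less than $\pi$.

A \emph{funnel} consists of an edge $vw$ of $R$, its \emph{wall}, and a segment through the interior of $R$ from a corner $t$ to an inner point of $vw$. Its leaves are $t$, $v$, and $w$.
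\end{definition}

Let $T$ be a junction or funnel, and let $a,b$ be consecutive leaves other than the two ends of the wall. The path from $a$ to $b$ in $T$ cuts off a part of $R$ that is convex at the inner nodes. So the shortest path $\gamma(a,b)$ lies in this part and meets $T$ only at $a$ and $b$. Let $N(a,b)$ be the closed region between the two paths. The union of these regions is a subpolygon, the \emph{hull} of $T$. A diagonal is its own hull and has two leaves.

\begin{definition}
A \emph{cut} of a tiling of $R$ is an uncrossed diagonal of $R$, funnel, or junction whose hull contains no guard.
\end{definition}

Let $X$ consist of the guards and the corners of $R$. A corner is \emph{plain} if it is not a guard.

\begin{definition}
A tiling is \emph{triangular} if every cell is a triangle with its vertices in $X$, a guard among them, and no point of $X$ in its interior. Moreover, every cell must be of one of two kinds.
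\begin{itemize}[noitemsep]
\item A \emph{private} cell contains one guard. Any two plain corners that are consecutive among the points of $X$ on its boundary form an edge of $R$.
\item A \emph{shared} cell contains at least two guards, and no points of $X$ except its vertices.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:class}
Suppose that a tiling of $R$ satisfies some marks. Then there is a tiling with the same guards that satisfies these marks and either has a cut or is triangular.
\end{theorem}

\subsection{Frames and forks}

A \emph{frame} is a set $E$ of segments with endpoints in $X$, whose relative interiors avoid $X$ and each other. It must cover $\partial R$ and the witnesses, and it must be uncrossed in some tiling with the given guards. We call such tilings \emph{admissible}. They satisfy the marks.

A cell contains a half-disc at every inner point of a segment that lies in it. Hence two witnesses cannot cross, and a frame exists. Fix an inclusion-maximal frame $E$. Its \emph{faces} are the components that remain when $E$ and $X$ are removed from $R$. By maximality:
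\begin{itemize}
\item[(M)] No admissible tiling has an uncrossed segment between two points of $X$ whose relative interior lies in a face.
\end{itemize}

A \emph{leg} at a point $z\notin X$ is an uncrossed segment from $z$ to a point of $X$, its \emph{end}, whose relative interior lies in a face or in an edge of $E$. An edge of $E$ cannot cross a segment that lies in a cell. So if $z$ lies in a cell, then after a split the segment from $z$ to the owner starts with a leg.

\begin{lemma}[Clearing]\label{lem:clear}
Let two legs $za$ and $zb$ bound a wedge of angle less than $\pi$ that no edge of $E$ through $z$ enters. Let $y\in za$ and $y'\in zb$ differ from $z$. Suppose that all points of $X$ in the triangle $yzy'$ lie on $yy'$. Then the interior of this triangle lies in a face, and the triangle can be vacated by shrinking or deleting cells.
\end{lemma}
\begin{proof}
An edge of $E$ that enters the triangle would have to end in it, cross a leg, or pass through $z$. Now let a cell meet its interior. The cell is convex and does not cross the legs. So its part on the side of the line $yy'$ containing $z$ lies in the triangle, and its owner lies on the other closed side. Keep only the part on that side, or delete the cell if this part has no interior.
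\end{proof}

For such legs, let $\chi(a,b)$ be the chain from $a$ to $b$, facing $z$, on the convex hull of the points of $X$ in the triangle $azb$. The line of any edge of $\chi(a,b)$ cuts off a triangle at $z$, the \emph{cap} of that edge, and Lemma~\ref{lem:clear} applies to it. If an endpoint of the edge is a guard, we can thus make the cap a cell.

\begin{definition}
A \emph{fork} of a face $F$ consists of three legs at a point $z$ in an admissible tiling. Either $z\in F$ and all three angles are less than $\pi$, or the fork is \emph{flat}: two legs form an edge of $E$ and the third runs through $F$.
\end{definition}

\begin{lemma}\label{lem:fork}
Every face $F$ has a fork.
\end{lemma}
\begin{proof}
As in Lemma~\ref{lem:equiv}, take an admissible tiling in which each cell contains exactly one guard. Suppose first that all cells in $F$ have the same owner. Some edge on the boundary of $F$ is not collinear with this owner, and an inner point of that edge gives a flat fork.

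Otherwise, consider the plane graph of the segments in $F$ along which cells with different owners meet. Subdivide it so that every edge has one cell on each side. Let $g$ be an edge with owners $A$ and $B$. By (M), no point of $g\cap F$ lies on the segment $AB$. In particular, $A$ and $B$ are not both on the line of $g$: neither cell contains the other's owner, so $g$ would lie between them. The line of $g$ weakly separates $A$ from $B$, so it meets the segment $AB$ in one point. Direct $g$ away from this point. At every point of $g$ except its tail, the directions to $A$ and $B$ then enclose an angle less than $\pi$, which contains the direction back along $g$.

Follow directed edges until one of the following happens.
\begin{itemize}
\item We reach a point $z\notin X$ on an edge of $E$. One of the two owners is off the line of this edge, and we have a flat fork.
\item We reach a point of $X$. Take $z$ just before it. The leg to this point and the legs towards the two owners leave no angle above $\pi$. An angle of $\pi$ contradicts (M), so we have a fork.
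\item We reach a vertex $z\in F$ without outgoing edges. The legs towards the owners around $z$ leave only angles less than $\pi$. No two are opposite, by (M), so three of them form a fork.
\item We close a cycle in $F$. Take a point $z$ inside one of its edges, and the two legs towards the owners. One ends inside the cycle and one outside. So the chain $\chi$ between their ends has an edge from an inside vertex to an outside vertex. All corners are outside, so the inside vertex is a guard. Make the cap of this edge a cell. The edge is now uncrossed, no edge of $E$ crosses it, and it meets $F$. This contradicts (M).\qedhere
\end{itemize}
\end{proof}

\subsection{Smallest forks}

\begin{lemma}\label{lem:triangle}
If no admissible tiling has a cut, then every face $F$ is a triangle with a guard as a vertex.
\end{lemma}
\begin{proof}
No edge of $E$ is a diagonal of $R$ with two plain ends, since that would be a cut. Choose a fork of $F$ whose three ends span a triangle of minimum area, and let $z$ be its centre. Let $\Delta$ be the union of the regions between the legs and the chains $\chi$, over all wedges of angle less than $\pi$. Then $\Delta$ lies in the triangle of the ends. So replacing an end by another point of $\Delta$ decreases the area.

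\textbf{No inner vertex of a chain is a guard.}
Suppose that a guard $M$ is an inner vertex of $\chi(a,b)$. Make the cap of an incident edge a cell, and split it along $zM$. In a flat fork, $zM$ can replace the leg that runs through $F$. In any other fork, it can replace $za$ or $zb$ so that no angle exceeds $\pi$, and (M) excludes an angle of $\pi$. Either way we get a smaller fork.

\textbf{Some end is a guard.}
Otherwise $\Delta$ contains no guard and the chains are shortest paths. The fork is then a junction or a funnel with hull $\Delta$, and hence a cut.

\textbf{This guard can take a triangle.}
Let the guard be $A$ and let the other ends be $b$ and $b'$. If $zA$ and $zb$ are opposite, put $y=b$. Otherwise, let $y$ be the point where the line of the first edge of $\chi(A,b)$ meets $zb$. Define $y'$ on $zb'$ in the same way. Clear the triangles $Azy$ and $Azy'$, unless they are degenerate.

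The triangle $yzy'$ contains no point of $X\setminus\{y,y'\}$. Indeed, if it does, shrink it towards $z$ to the smallest homothetic copy that contains such a point $r$, and clear this copy. The cleared area is star-shaped from $A$. Fill it with triangles at $A$, one of which has the side $Ar$. This contradicts (M). We can therefore clear $yzy'$ as well, and make $Ayy'$ a cell.

If $y=b$ and $y'=b'$, then (M) shows that the sides of this cell are covered by $E$. So $F$ is the triangle $Abb'$, as claimed. Assume from now on that $y\ne b$. We derive a contradiction.

Let $u$ be the point of $X$ on $Ay$ that is nearest to $y$. It is an inner vertex of $\chi(A,b)$, and so it is plain. If $y$ lies on an edge of $E$, the leg $yu$ gives a smaller flat fork. Otherwise, if $y'=b'$, the legs from $y$ to $u$, $b$, and $b'$ form a smaller fork. These two cases include all flat forks. It remains to treat a fork that is not flat and has $y\neq b$ and $y'\ne b'$. Define $u'$ on $Ay'$ like $u$.

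\textbf{Case 1: $b$ and $b'$ are plain.}
The segments $yu$, $yb$, $yy'$, $y'u'$, and $y'b'$ are uncrossed. The angles at $y$ are $\angle Ayy'$, $\pi-\angle Ayz$, and $\pi-\angle zyy'$. All three are less than $\pi$, and the same holds at $y'$. So the segments form a junction. Remove the triangle $Auu'$ from $\Delta$. What remains contains the junction, contains no guard, and is bounded by segments between corners. It therefore contains the hull, and the junction is a cut.

\textbf{Case 2: one of them, say $b$, is a guard.}
Return to the tiling of the fork. The chain $\chi(A,b)$ bends, so the lines of its first and last edges cross at a point $q$. Clear the caps of these two edges. Their union is the quadrilateral $Azbq$. Prolong $b'z$ beyond $z$ to the point $z'$ where it leaves the intersection of the caps. Fill the quadrilateral with the non-degenerate triangles among $Azz'$, $bzz'$, $Az'q$, and $bz'q$.

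Now $z'A$, $z'b$, and $z'b'$ are uncrossed. By (M) applied to $z'b'$, we have $z'\notin X$. So $z'$ is off the chain and lies in $F$. It is also interior to the triangle $Abb'$, so we have a fork at $z'$. Finally, $z'$ lies on the line of the first or the last edge of the chain, beyond that edge. The corresponding leg ends at an inner vertex of the chain, and the new fork is smaller.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Suppose that no admissible tiling has a cut. By Lemma~\ref{lem:triangle}, we can make each face a cell $Abb'$, where $A$ is a guard. Let $x\in X$ lie inside a side of this cell. The segment from $x$ to the opposite vertex divides the cell into two triangles. By (M), one of them contains no guard. So $x$ lies on a side incident to $A$, and $x$, $b$, and $b'$ are plain. As this holds for every such $x$, the cell has only one guard. Finally, edges of $E$ with two plain ends are edges of $R$. The tiling is triangular.
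\end{proof}

\section{Computing all offers}\label{sec:offers}

\subsection{Tiling a hull from the outside}

\begin{lemma}[Extension]\label{lem:extend}
Let $g=uv$ be an edge of $R$. Let $Z$ be a convex polygon outside $R$ that has $g$ as an edge, with angles $\beta_u,\beta_v<\pi$ at its ends. If a tiling of $R$ has angles $\alpha_u\le\pi-\beta_u$ at $(g,u)$ and $\alpha_v\le\pi-\beta_v$ at $(g,v)$, then it extends over $Z$ without new guards.
\end{lemma}
\begin{proof}
If a guard lies on $g$, add $Z$ as a cell. Otherwise, since $\alpha_u,\alpha_v<\pi$, the owners at the two ends are off the line of $g$. Split the two end cells so that their own angles are $\alpha_u$ and $\alpha_v$. Let $Q_1,\dots,Q_p$ be the cells along $g$. Each pair $Q_i,Q_{i+1}$ is separated by a line through their common point on $g$. Prolong these lines into $Z$ one at a time, each until it hits $\partial Z$ or an earlier line. This divides $Z$ into convex parts $Z_1,\dots,Z_p$. The polygons $Q_i$ and $Z_i$ share an edge, and their angles at each end of it sum to at most $\pi$. So $Q_i\cup Z_i$ is convex.
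\end{proof}

Let $T$ be a funnel or junction with hull $H$. The edges of $H$ other than the wall are its \emph{sources}. If a source $g$ ends at a leaf $t$, let $\beta(g,t)$ be the angle at $t$ of the region $N$ that has $g$ on its boundary.

\begin{lemma}[Trimming]\label{lem:trim}
Let $T$ be a cut of a tiling of $R$. Then all sources are diagonals of $R$, and removing $H$ from the cells leaves tilings of the subpolygons beyond them. If a source $g$ ends at a leaf $t$, the tiling beyond $g$ has an angle $\alpha>0$ at $(g,t)$ with $\alpha+\beta(g,t)\le\pi$. If $t$ is an end of the wall, this sum is the angle of the original tiling at the wall.
\end{lemma}
\begin{proof}
Let a cell $Q$ meet the interior of $N=N(a,b)$. Its owner is outside $H$ and it does not cross $T$, so it crosses $\gamma(a,b)$. A shortest path meets a convex subset of $R$ in a segment. This segment is a chord of $Q$ within one source, and it divides $Q$ into a part in $N$ and a convex part that contains the owner. Every source is bordered from within $N$ by such a cell, and so it is a diagonal.

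The cell in $N$ along the first piece of $T$ at $a$ contains $a$. Hence its chord starts at $a$. Its outer part is the cell at $(g,a)$, where $g$ is the first source. The owner is off the line of the chord, and the angle at $a$ from $T$ to the owner is $\alpha+\beta(g,a)$. By convexity, this is at most $\pi$.
\end{proof}

\mysubpara{Dividing the hull.}
Conversely, suppose that all sources are diagonals and all angles $\beta(g,t)$ are less than $\pi$. Let $r$ be an inner corner of a path $\gamma(a,b)$. The angle outside $N(a,b)$ at $r$ is at most $\pi$, and both edges of $P$ at $r$ lie strictly within it. Prolong the edge of $P$ that enters $r$. The prolongation runs into $N(a,b)$ and cannot return to the shortest path. Draw these prolongations one at a time, each until it hits $T$ or an earlier one. This divides $H$ into convex polygons $Z_g$, one for each source $g$.

Call an end of $g$ \emph{free} if the angle of $Z_g$ there, plus the angle between $g$ and $\partial P$ outside $H$, is at most $\pi$. At a free end, every tiling satisfies the hypothesis of Lemma~\ref{lem:extend}. By construction, all ends at inner corners are free.

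Let $t$ be a leaf that is not on the wall. Its \emph{deviation} $\delta(t)$ is the angle inside $P$ between the edge of $T$ at $t$ and the edge of $P$ that enters $t$, minus $\pi$. If $\delta(t)\le0$, the end on the side of the entering edge is free. If $\delta(t)\ge0$, the end on the other side is free. Consequently, \emph{rotating the edge at $t$ towards deviation zero preserves the hypothesis of Lemma~\ref{lem:extend} on both sides}: one side is free, and on the other side $\beta$ decreases.

\begin{definition}
Diagonals are \emph{normal}. A funnel or a four-leaf junction is \emph{normal} if all its deviations are zero. A three-leaf junction is \emph{normal} if its deviations are all non-negative or all non-positive.
\end{definition}

\begin{lemma}\label{lem:normal}
If a tiling satisfies some marks and has a cut, then a tiling with the same guards satisfies these marks and has a normal cut.
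\end{lemma}
\begin{proof}
Over all tilings with these guards and marks, choose a cut $T$ with the fewest leaves. We may assume that it is not a diagonal. Make the witnesses uncrossed, trim, and fix the tilings outside the hull $H$. The witnesses lie in these tilings.

Let $\mathcal T$ be the set of all junctions, or all funnels with the same wall, that have the same leaves as $T$ and satisfy $\alpha+\beta\le\pi$ at each of them. They all have hull $H$. By Lemma~\ref{lem:extend}, each is a cut of a tiling that satisfies the marks, and the number of cells is bounded.

We claim that $\mathcal T$ is compact. Let a sequence in $\mathcal T$ converge to a set $T^*\subset H$. By Observation~\ref{obs:sum}(b), $T^*$ is uncrossed in a tiling that satisfies the marks. Every segment between consecutive corners in $T^*$, other than the wall, would be a diagonal cut. So there is none. For funnels, this already gives $T^*\in\mathcal T$.

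For junctions, $T^*$ is connected. It has no cycle, since a cycle would enclose a cell and its owner inside $H$. It also has no angle above $\pi$ except at the leaves of $T$. Otherwise a generic linear function would have a strict local maximum at that point, and hence a local maximum at a non-leaf point of a nearby junction. Thus $T^*$ is a tree with at most as many leaves as $T$.

Take a minimal non-empty union of edges of $T^*$ that has angles above $\pi$ only at corners. It contains corners only as leaves. At a node of degree four or more, or at a node of degree three with a straight angle, we could delete a branch. So it is a diagonal or a junction. Its hull lies in $H$, so it is a cut, and by the choice of $T$ it has as many leaves as $T$. Its inner nodes have no straight angle, so they are the limits of the inner nodes of the sequence. Its leaves are those of $T$, since $T^*$ contains no segment between two corners. Hence it equals $T^*$, and $T^*\in\mathcal T$.

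Now minimise the sum of $|\delta(t)|$ over $\mathcal T$. In a funnel, we can slide the node along the wall. In a four-leaf junction, we can slide a node along one of its leaf edges. Each move changes one deviation, in either direction, so all deviations are zero. In a three-leaf junction, sliding the node along one edge changes the other two deviations in opposite directions. So no two deviations have opposite signs.
\end{proof}

\subsection{From normal cuts to offers}

Let $T$ be a normal funnel or junction whose sources are diagonals. We place a mark $m_g$ on the outer side of each source $g$.
\begin{itemize}
\item For a three-leaf junction, fix a sign that all deviations weakly share. At each leaf $t$, this sign makes one side free. The source $g$ on the other side gets the mark $(g,t,\pi-\beta(g,t))$.
\item For a funnel, suppose that a mark on the wall is given. For each end $v$ of the wall, let $\alpha_v$ be the angle of this mark if it is at $v$, and $\pi$ otherwise. The source $g$ at $v$ gets the mark $(g,v,\alpha_v-\beta(g,v))$. We discard $T$ if this angle is negative.
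\item All other marks are void.
\end{itemize}
Each source gets one mark, because in the first case all marks are on the same side of their leaves. Every unmarked end is free, so the marks obey our convention on the other endpoint.

If $T$ is a cut of a tiling that satisfies the mark on the wall, then by Lemma~\ref{lem:trim} the trimmed tilings satisfy all $m_g$. Conversely, by Lemma~\ref{lem:extend}, any tilings that satisfy all $m_g$ extend over $H$, and the extension satisfies the mark on the wall.

Let $f$ be the base of $H$. If $f$ is a source, we thus obtain the valid offer
\begin{equation}\label{eq:offer}
\Bigl(c_0+\sum_{g\ne f}\kappa(g,m_g),\ m_f\Bigr).
\end{equation}
Here $c_0=0$ for a junction. For a funnel, $c_0$ and the mark on the wall are those of a valid offer for the wall. If instead $f$ is the wall and carries the mark $m$, we obtain
\begin{equation}\label{eq:wall}
\kappa(f,m)\le\sum_g\kappa(g,m_g).
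\end{equation}
An offer \emph{dominates} another if its cost is no larger and its mark is implied by the other mark.

\begin{lemma}\label{lem:offers}
Suppose that, when a door $f$ is processed, all doors of smaller span have their values $\kappa$, attained values $\lambda$, and stored offers. Then we can compute the best bounds~\eqref{eq:wall}. Given $\kappa(f)$, we can also store at most three valid offers for $f$ that dominate all offers~\eqref{eq:offer} built from stored offers. The total time over all doors is $O(n^5)$.
\end{lemma}
\begin{proof}
There are $O(n^3)$ normal funnels and $O(n^4)$ normal four-leaf junctions. We construct and test each, together with its hull, in $O(n)$ time, and group them by base. A funnel has two marked sources. For each source $g\neq f$, either its mark is at least the threshold $\lambda$, or we pay one extra guard. We try all $O(1)$ combinations, and all stored offers for the wall. For~\eqref{eq:wall}, the best angle at an end $v$ of the wall is $\beta(g,v)+\lambda(g,v)$ without the extra guard, and $\beta(g,v)$ with it.

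For three-leaf junctions, enumerate the leaves, the sign, and the marked sources that pay an extra guard. The hull has three convex vertices and three reflex chains. The possible nodes are the points strictly inside all three of its angles. The sign and the thresholds restrict the node to a smaller wedge at each leaf. So the node ranges over a convex set given by $O(1)$ linear inequalities. If this set is non-empty and $f$ is marked at the leaf $t$, we compute the infimum $\beta^*$ of $\beta(f,t)$ and use the angle $\pi-\beta^*$. The offer is valid even if the infimum is not attained. Indeed, the polygons $Z_g$ have limits that divide $H$ and obey the limiting angle bounds, and we apply Lemma~\ref{lem:extend} to the non-degenerate ones.

We store $(\kappa(f),\text{void})$. For each endpoint of $f$, we also store the cheapest offer with a mark at that endpoint, breaking ties by the largest angle. By Lemma~\ref{lem:one}, every more expensive offer is dominated by $(\kappa(f),\text{void})$.
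\end{proof}

\section{Computing the candidate guards}\label{sec:cand}

The \emph{lines of a door} are its supporting line and the lines that bound the marks of its stored offers. Each door has at most three lines. In a triangular tiling of $R$, the \emph{doors of a guard} are the guard-free edges of $R$ on the boundaries of its private cells.

Fix a door $e$ of span at least two and a mark $m$ at its back. Assume that all doors of smaller span have been processed. A \emph{plan} consists of a subpolygon $R$ with base $e$, a stored offer for each other edge of $R$, and a tiling of $R$ that satisfies $m$ and the marks of these offers. Its \emph{cost} is the number of guards plus the costs of the offers. Since the offers are valid, the cost is at least $\kappa(e,m)$.

\begin{theorem}\label{thm:plan}
Either a normal funnel attains equality in~\eqref{eq:wall} for $(e,m)$, or there is a plan of cost $\kappa(e,m)$ with a triangular tiling and the following properties.
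\begin{enumerate}[label=(\roman*),noitemsep]
\item No tiling of $R$ with the same guards that satisfies the same marks has a cut.
\item Every guard that is not a corner lies on two distinct lines, each of which is a line of one of its doors or supports the edge of $R$ containing the guard. For the door $e$, only its supporting line is used.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume that no funnel attains equality. A plan of cost $\kappa(e,m)$ exists with $R=P_e$. Among all plans of this cost, choose one in which $R$ has the fewest corners.

\textbf{No plan of this cost on $R$ has a cut.}
Otherwise, by Lemma~\ref{lem:normal}, one has a normal cut. Suppose that it is a diagonal $f$. The part at the back of $f$, with its offers, gives a tiling of $P_f$. We replace it by the offer $(\kappa(f),\text{void})$.

Suppose that the cut is a funnel or junction, and let $f$ be the base of its hull. Trim the tiling. The part beyond each source $g\ne f$, with its offers, costs at least $\kappa(g,m_g)$. Different parts share no guard, as the hull contains none. If $f$ is the wall, then $f=e$ and \eqref{eq:wall} holds with equality, contrary to our assumption. Otherwise, we replace everything at the back of $f$ by a stored offer that dominates~\eqref{eq:offer}. In both replacements the cost does not increase and $R$ loses a corner, which is a contradiction.

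\textbf{An extremal plan.}
Fix $R$, the offers, and the number of guards. If $m=(e,u,\alpha)$ is not void, we allow $\alpha$ to decrease. We claim that the set of feasible pairs, consisting of the guard tuple and $\alpha$, is compact.

By Theorem~\ref{thm:class}, each feasible tuple has a triangular tiling. Split its private cells into triangles, each spanned by a guard and one of its doors. The number of cells is bounded, so Observation~\ref{obs:sum}(b) applies. Every non-void mark is met by a guard on its edge or by the apex of the triangle on that edge. If this triangle degenerates in the limit, the apex lands on the edge, because $R$ is strictly convex at the unmarked endpoint. So the limit satisfies the marks, which proves the claim.

Minimise $\alpha$, and then take the lexicographically largest guard tuple. The guards are distinct, as the cost cannot drop below $\kappa(e,m)$. Take a triangular tiling for them.

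Suppose that a guard $A$ violates (ii). Then $A$ can move a little in both directions along some line, while staying on the correct closed side of each of its doors, meeting the marks of their offers, and staying on the edge of $R$ that contains it, if there is one. Shared cells remain positively oriented. By Observation~\ref{obs:sum}(a), we still have a tiling. If $m$ is not void and $e$ is a door of $A$, the angle at $(e,u)$ is constant along the line or decreases in one direction. Otherwise the motion does not affect $m$. So we can decrease $\alpha$, or keep it and increase the tuple. This is a contradiction.
\end{proof}

A \emph{guard site} is the crossing of a line of a door $uv$ with another line of any door. Its \emph{anchor} is the corner $u$. There are $O(n^4)$ guard sites. In addition, every corner is a \emph{corner site} and is its own anchor. A corner site is not a guard.

\section{\boldmath An $O(k^2n^6\log n)$-time algorithm}\label{sec:algo}

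We fix a bound $K$ and discard all costs above $K$. Our arguments build each solution from parts of no larger cost, so values up to $K$ remain exact. We shear the plane symbolically, so that sites at distinct points have distinct abscissae. Below, $u=C$ means that the corner $u$ and the site $C$ are at the same point.

\subsection{Spokes and records}

Let $u\le w$ be corners. A polygonal path from $w$ to $u$ has \emph{price} $c$ if there are doors $f_1,\dots,f_r$ that form an increasing path from $u$ to $w$, a valid offer for each, a list of guards, and a list of convex polygons, such that the following hold.
\begin{itemize}[noitemsep]
\item Each polygon, which may be degenerate, contains an owner from the list of guards.
\item The counter-clockwise boundaries of the polygons sum to the given path plus $f_1+\dots+f_r$.
\item Each $f_i$ is a side of a listed triangle whose third vertex owns it and meets the mark of the offer.
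\item The number of guards plus the costs of the offers is $c$.
\end{itemize}
We require neither visibility nor disjointness. Both will follow from Observation~\ref{obs:sum}(a).

The \emph{spoke} $(u,s)$ of a site $C$ runs vertically from $C$ to the line through $u$ with slope $s$, and then along this line to $u$. Let $\tau_u$ be the slope of $Cu$. The spoke is \emph{straight} if $s=\tau_u$ or $u=C$.

Let $d\in\{\text{left},\text{right}\}$. A corner is \emph{inner} for $(C,d)$ if it lies strictly on side $d$ of $C$. For $d=\text{left}$, an ordered pair of lines \emph{encloses} $C$ if $C$ is weakly below the first and weakly above the second. For $d=\text{right}$, exchange below and above. For lines $(u,s)$ and $(w,s')$, this means
\begin{equation}\label{eq:enclose}
\begin{aligned}
s&\ge\tau_u\ \text{ if $u$ is inner}, &\qquad s&\le\tau_u\ \text{ otherwise},\\
s'&\le\tau_w\ \text{ if $w$ is inner}, & s'&\ge\tau_w\ \text{ otherwise}.
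\end{aligned}
\end{equation}
There is no condition on a line whose corner is at $C$.

\begin{definition}
A \emph{record} is a tuple $(C,d,u,w,c,\sigma,\sigma')$, and its \emph{span} is $w-u$. It \emph{admits} all first slopes $s\ge\sigma$ if $u$ is inner or $u=C$, and only $s=\sigma$ otherwise. It admits all second slopes $s'\le\sigma'$ if $w$ is inner or $w=C$, and only $s'=\sigma'$ otherwise.

The record is \emph{valid} if, for all admitted slopes, the lines $(u,s)$ and $(w,s')$ enclose $C$ and the two spokes form a path of price $c$. If $C$ is a guard site, it is one of the guards counted in $c$.
\end{definition}

A record of a site $C'$ is \emph{usable at $C$} if $C'$ lies strictly on side $d$ of $C$, neither $u$ nor $w$ has its abscissa strictly between theirs, and at least one of $C,C'$ is a guard site. Suppose that two admitted lines also enclose $C$. Together with the verticals through $C$ and $C'$, they bound a trapezoid that contains a guard. Adding its boundary turns the spokes of $C'$ into the spokes of $C$.

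\subsection{The dynamic program}

\mysubpara{Tables.}
Every site $C$ has a \emph{forward table} with entries $[w,c,\mathit{type}]$, where the type is straight, left, or right. An entry certifies that a spoke to $w$ and the straight spoke to the anchor $a$ form a path of price $c$, not counting $C$. In a straight entry, the spoke to $w$ is straight. An entry of type $d$ has a value $\rho$. Its spoke may have any slope at most $\rho$ if $w$ is inner for $(C,d)$, and has slope $\rho$ otherwise. We keep only the largest $\rho$.

We start from $[a,0,\text{straight}]$ and apply two rules.
\begin{enumerate}
\item Let $C$ be a guard site that meets the mark of a stored offer of cost $c'$ for a door $uw$. Then $[u,c,\text{straight}]$ yields $[w,c+c',\text{straight}]$.
\item Let $(C',d,u,w,c',\sigma,\sigma')$ be usable at $C$. In this rule, inner refers to $(C,d)$. The record may follow
\begin{itemize}[noitemsep]
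\item the entry $[u,c,\text{straight}]$, if $u=C$, or if $u$ is inner and $\sigma\le\tau_u$;
\item an entry at $(u,c)$ of the type opposite to $d$, if its value is at least $\sigma$.
\end{itemize}
It then yields
\begin{itemize}[noitemsep]
\item $[w,c+c',\text{straight}]$, if $w=C$, or if $w$ is inner and $\sigma'\ge\tau_w$;
\item $[w,c+c',d]$ with value $\min(\sigma',\tau_w)$, if $w$ is inner;
\item $[w,c+c',d]$ with value $\sigma'$, if $w\ne C$ is not inner and $\sigma'\ge\tau_w$.
\end{itemize}
\end{enumerate}
The \emph{backward table} is the mirror image. It runs from the anchor to smaller corners, exchanges the roles of the two lines, reverses the inequalities, and keeps the smallest value.

\mysubpara{Creating records.}
For a side $d$, a forward entry at $w$ provides a value $\sigma'$ in three cases. If it has type $d$, it provides its value. If it is straight and $w\ne C$ is not inner, it provides $\tau_w$. If it is straight and $w=C$, it provides $+\infty$. A backward entry at $u$ provides $\sigma$ symmetrically, with $-\infty$ for $u=C$. Each such pair of entries gives a record. Its cost is the sum of their costs, plus one if $C$ is a guard site. In particular, every corner site has records of span zero and cost zero.

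\mysubpara{Closing a door.}
Let $e=uv$ be a door, and let $C$ be a guard site in the closed half-plane at its back. Suppose that $C$ has straight entries at $u$ and at $v$, backward and forward respectively, with total cost $c$. We then conclude that $\kappa(e,m)\le c+1$ for every mark $m$ that $C$ meets. We do this before storing offers for $e$.

\begin{lemma}\label{lem:sound}
All records are valid, and all conclusions from closing a door are correct.
\end{lemma}
\begin{proof}
We use induction. Rule~1 adds the triangle $uwC$, and Rule~2 adds a trapezoid. In Rule~2, the entry and the record must allow a common spoke at $u$. This is immediate for a straight entry. Otherwise, $u$ is inner for exactly one of the two sides. So one of them fixes the slope, the other allows a half-line of slopes, and the rule tests that the fixed slope lies in this half-line. The common spoke cancels. The comparisons with $\tau$ enforce~\eqref{eq:enclose}, both for the trapezoid and for the records that we create.

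When closing, add the triangle $vuC$. The boundaries now sum to that of the subpolygon with base $e$ and other edges $f_1,\dots,f_r$. By Observation~\ref{obs:sum}(a), the non-degenerate polygons tile it, and we drop the guards that lie outside. Each non-void mark is met by a guard on its edge or by the owner of a non-degenerate triangle on that edge. So we can apply the offers one after another.
\end{proof}

\mysubpara{Order of evaluation.}
We proceed in stages $\ell=0,\dots,n-1$. Initially we have the corner sites and the guard sites defined by supporting lines. A \emph{refresh} recomputes all entries whose corner is at distance $\ell$ from the anchor, and then all records of span $\ell$. Among records of span zero we use only those of corner sites. It then suffices to treat the three types at one corner in the order not inner, straight, inner. Stage $\ell$ has four steps.
\begin{enumerate}[noitemsep]
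\item Refresh three times.
\item For each door of span $\ell\ge2$, obtain $\kappa$ and $\lambda$ as the best values from closing and from~\eqref{eq:wall}.
\item Store the offers for doors of span $\ell$. Add the guard sites that their lines define, and compute the tables of these sites up to distance $\ell$.
\item Refresh three times.
\end{enumerate}

\begin{lemma}\label{lem:complete}
Suppose that Theorem~\ref{thm:plan} provides a plan for $(e,m)$ of cost at most $K$. Then closing $e$ finds this cost with a site that meets $m$.
\end{lemma}
\begin{proof}
\textbf{Rooms.}
Assign every edge of $R$ to a guard. If guards lie on the edge, choose the first one in counter-clockwise direction. Otherwise, choose the guard of the adjacent cell, which is private. The edge and its guard span a \emph{door triangle}, possibly degenerate, and the guard meets the mark of the edge. The door triangles fill exactly the private cells.

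By Theorem~\ref{thm:plan}(ii), every guard is a guard site whose anchor is an end of one of its assigned edges. This includes a guard at a corner, since it is assigned the edge leaving that corner.

Glue the shared cells along their sides between two guards, and call the resulting regions \emph{rooms}. Suppose that guards $A,A'$ are consecutive on an edge of $R$ that ends at $u$. We regard the side $AA'$ of its room as the path $A,u,A'$, which adds a spike of width zero. Now every side of a room joins a guard to a corner, and so does every side of a door triangle except its edge of $R$. We call these sides \emph{sight lines}.

Combinatorially, we have a disc with the corners on its boundary and the guards inside, and each guard has sight lines to at least two corners. So every room is bounded by a simple cycle, and the incidences between guards and rooms form a tree. Each corner of a room is the tip of a spike or the apex of a single shared cell, and so it is convex.

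\textbf{Trapezoids.}
Decompose every room by vertical segments from its vertices. Each trapezoid, possibly degenerate, is defined by one vertex on its left and one on its right. If a sight line has length zero, we treat its two ends as one vertex, the guard.

We claim that at least one defining vertex of each trapezoid is a guard. This is clear for spikes. Otherwise, suppose that both are plain corners $u$ and $w$. The vertical segments from the guards alone divide the room into convex parts, each containing a guard. One part $Q$ contains $u$ and $w$. Each of the two boundary paths of $Q$ from $u$ to $w$ follows a sight line until it reaches a guard or the vertical segment of a guard. So $uw$ divides $Q$ into two convex polygons that both contain a guard. This gives a tiling in which $uw$ is a cut. The door triangles are unchanged, so the marks still hold. This contradicts Theorem~\ref{thm:plan}(i).

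\textbf{Induction.}
The trapezoids join the guards and the corners of the individual rooms into a tree. Root it at the guard assigned to $e$. Let $C$ be another vertex. Let $d$ be the side of its parent trapezoid on which $C$ lies. Let $(u,s)$ and $(w,s')$ be the sight lines that bound this trapezoid, ordered so that they enclose $C$. Let $c$ count the guards and the offer costs in the subtree of $C$. We claim that the algorithm creates a record $(C,d,u,w,c,\sigma,\sigma')$ with $\sigma\le s$ and $\sigma'\ge s'$.

Turn counter-clockwise around $C$, from the parent trapezoid back to it. We pass door triangles and child trapezoids. They are separated by spokes: sight lines of $C$, and vertical segments that end on other sight lines. The base lies beyond the parent trapezoid, so the corners of these spokes increase weakly from $u$ to $w$. The straight spoke to the anchor is among them.

Each door triangle is an application of Rule~1. Each child has a record by induction. This record is usable at $C$, by the claim above and because sight lines end at their corners. Two trapezoids separated by a vertical segment lie on opposite sides of $C$. The true slopes satisfy every inequality in Rule~2, and these inequalities persist if $\sigma$ decreases or if $\sigma'$ or $\rho$ increases. So the forward table follows the spokes from the anchor to $w$, with values at least the true slopes. The backward table is symmetric, and the two final entries create the claimed record. At the root, the same argument gives the two straight entries that close $e$.

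\textbf{Timing.}
A guard's site is defined by supporting lines and by offers for its own doors. It therefore exists when its record is due. A guard other than the root has a door triangle in its subtree, so the records of its children have smaller span. A corner has at most one child, which is a guard. Hence, in each triple of refreshes, the first creates the required records of guards, the second those of corners, and the third the entries that use them. All doors of the plan other than $e$ have smaller span than $e$, so everything is available in Step~2 of the stage of $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on the span. Lemmas~\ref{lem:offers} and~\ref{lem:sound} show that every bound derived on $\kappa(e,m)$ is correct. Theorem~\ref{thm:plan} and Lemma~\ref{lem:complete} show that the exact value is derived whenever it is at most $K$. Only finitely many angles are derived, so the thresholds $\lambda$ are attained. By Lemma~\ref{lem:equiv}, the value $\kappa$ of the edge between corners $1$ and $n$ is $k$.

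Each of the $O(n^4)$ sites has $O(Kn)$ table entries and creates $O(K^2n^2)$ records. Group the records by $d$, $u$, $w$, $c$, the kind of their site, and which of their two slopes are fixed. Whether a record of a given group is usable at $C$ then depends only on a one-sided bound on its abscissa. Applying Rule~2 to one entry and one group is thus a dominance query: among the records with bounded abscissa and bounded $\sigma$, find the largest $\sigma'$.

To answer such queries, insert the records of a group in order of abscissa into a persistent search tree~\cite{ST} that holds the undominated pairs $(\sigma,\sigma')$. This takes $O(\log n)$ amortised time per record and $O(\log n)$ time per query. Each entry is combined with $O(Kn)$ groups. The total time is $O(K^2n^6\log n)$, which dominates the cost of closing and of Lemma~\ref{lem:offers}. We run the algorithm for $K=1,2,4,\dots$ until it succeeds.

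Following back-pointers yields $O(kn)$ triangles and trapezoids and $O(n)$ hulls. Applying Lemma~\ref{lem:extend} and then Lemma~\ref{lem:equiv} constructs the partition well within the same bound.
\end{proof}

\section{Conclusion}

We reduced the running time for \starPart from $O(n^{105})$ to $O(k^2n^6\log n)$. The remaining exponent has two sources. One is the set of $O(n^4)$ candidates. For contiguous guards, domination shrinks the candidate set to linear size~\cite{BCHR}, and it would be interesting to find an analogue here. The other is the number of ways in which the neighbours of a guard can pass above and below it. We know no lower bound that justifies either cost.

A second question concerns the model of computation. The threshold of a door depends on thresholds in its pocket, so numbers grow along the recursion. Some growth is unavoidable, since an optimal centre can depend on linearly many corners~\cite{ABNZ}. We have not analysed the bit complexity of our algorithm. Finally, the question from~\cite{ABNZ} of a practical constant-factor approximation remains open.

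\begin{thebibliography}{99}
\bibitem{AAM} M.~Abrahamsen, A.~Adamaszek, and T.~Miltzow. The art gallery problem is $\exists\mathbb R$-complete. \emph{Journal of the ACM}, 69(1):4:1--4:70, 2022.
\bibitem{ABNZ} M.~Abrahamsen, J.~Blikstad, A.~Nusser, and H.~Zhang. Minimum star partitions of simple polygons in polynomial time. \emph{TheoretiCS}, Article 2, 2026. Preliminary version in STOC 2024. arXiv:2311.10631.
\bibitem{AT} D.~Avis and G.~T. Toussaint. An efficient algorithm for decomposing a polygon into star-shaped polygons. \emph{Pattern Recognition}, 13(6):395--398, 1981.
\bibitem{BCHR} S.~de~Berg, J.~Conradi, I.~van~der~Hoog, and E.~Rotenberg. The contiguous art gallery problem is in $\Theta(n\log n)$. arXiv:2511.02960, 2025.
\bibitem{Contig} A.~Biniaz et al. Polynomial-time algorithms for contiguous art gallery and related problems. In \emph{Symposium on Computational Geometry (SoCG)}, 2025.
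\bibitem{CD} B.~Chazelle and D.~P. Dobkin. Optimal convex decompositions. In G.~T. Toussaint, editor, \emph{Computational Geometry}, pages 63--133. North-Holland, 1985.
\bibitem{Keil} J.~M. Keil. Decomposing a polygon into simpler components. \emph{SIAM Journal on Computing}, 14(4):799--817, 1985.
\bibitem{LL} D.~T. Lee and A.~K. Lin. Computational complexity of art gallery problems. \emph{IEEE Transactions on Information Theory}, 32(2):276--282, 1986.
\bibitem{OR} J.~O'Rourke. \emph{Art Gallery Theorems and Algorithms}. Oxford University Press, 1987.
\bibitem{ST} N.~Sarnak and R.~E. Tarjan. Planar point location using persistent search trees. \emph{Communications of the ACM}, 29(7):669--679, 1986.
\bibitem{Stade} J.~Stade. The point-boundary art gallery problem is $\exists\mathbb R$-hard. In \emph{Symposium on Computational Geometry (SoCG)}, 2025.
\end{thebibliography}

\end{document}
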